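\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\UIF}{\mathsf{UIF}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\est}{\mathsf{est}}

\begin{document}

\title[Uniform Interpolation and Symbol Elimination]{Uniform Interpolation and
Symbol Elimination in Separable and Local Theory Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the elimination of function symbols and constants from ground
formulae in extensions of a base theory $\T_0$. Sofronie-Stokkermans proved
that $W$-separable extensions of a theory with general ground interpolation
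have ground interpolants. We strengthen the conclusion to uniform
interpolation and determine exactly over which base theories this is possible:
$\T_0$ must in addition have a companion which eliminates quantifiers and
``there exist infinitely many''. Convexity is not needed. The proof rests on a
symbol elimination procedure for local extensions which also removes constants
occurring below the retained function symbols. For three classes of local
extensions we characterize the base theories over which it always yields a
strongest universal consequence. In particular, a theory with quantifier
elimination lacks the finite cover property if and only if all its flat and
linear local extensions have model companions.
\end{abstract}

\maketitle

\section{Introduction}

Verification procedures often need to know what a formula $A$ says about some
of its symbols. An interpolant answers this relative to one formula $B$ which
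is inconsistent with $A$. A \emph{uniform} interpolant, or cover \cite{GM08},
answers it for all such $B$ at once, and its negation is the weakest ground
condition on the retained symbols which excludes $A$. In applications the
background theory is usually an extension $\T_0\cup\K$ of a base theory $\T_0$
by axioms $\K$ for new function symbols, and one wants to do the computation
with tools for $\T_0$.

Sofronie-Stokkermans \cite{S18} gave two methods of this kind. The first
eliminates function symbols by quantifier elimination in $\T_0$ or in its
model completion (cf.\ \cite{PMS21} for a generalization). It does not
eliminate constants occurring below a retained symbol; these become quantified
variables. The second, which builds on work of Totla and Wies \cite{TW13},
computes ground interpolants in $W$-separable extensions of theories with
general ground interpolation \cite[Theorem~6.15]{S18}. The extension of both
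methods to uniform interpolation is left open there.

Calvanese, Ghilardi, Gianola, Montali and Rivkin \cite{CGGMR22} later showed
that uniform interpolation transfers to disjoint combinations of convex, stably
infinite, equality interpolating universal theories. They also gave a
non-convex counterexample. In \cite{S25}, uniform interpolation is generalized
to the elimination of function symbols, and for certain extensions it is
reduced to the computation of covers in $\T_0$ with uninterpreted functions.
These covers are supplied by the convex combination theorem.

There is related work in model theory. Winkler \cite{W75} proved that a model
complete theory which eliminates $\exists^\infty$ still has a model companion
after uninterpreted symbols or Skolem functions are added. For $\K=\emptyset$,
the mere existence of covers can be deduced from his theorem together with
\cite{BGR14,CGGMR21}, and we do not claim that case as new. Mutchnik
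\cite[Proposition~2.1]{M22} used the absence of the finite cover property
(nfcp) to construct model companions for a particular family of expansions with
a universal constraint. We use nfcp for the same purpose. Our combinatorial
tool, Lemma~\ref{lem:helly}, is a local and effective form of Shelah's finite
cover property theorem \cite[II.4.4]{Sh90}.

\medskip
\noindent Our results are the following.
\begin{itemize}
\item We prove that all $W$-separable extensions of $\T_0$ have uniform
interpolation, including the elimination of function symbols, if and only if
$\T_0$ has general ground interpolation and a uniformly finite companion with
quantifier elimination (Theorem~\ref{thm:main}). The base signature is assumed
to have essentially finitely many function symbols. The proof is effective. It
covers the convex base theories above, and also nonlinear real arithmetic with
root functions.
\item We give a symbol elimination procedure for local extensions which reaches
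a strongest universal consequence whenever there is one
(Theorem~\ref{thm:complete}). We prove that there is one if the axioms relate
different function applications only through equalities, or through stable
formulae, and the base theory satisfies a matching finiteness condition
(Theorem~\ref{thm:stab}). Separability is not assumed, and retained and
eliminated symbols may share axioms. In these extensions ground interpolation
and uniform interpolation are equivalent (Theorem~\ref{thm:onecall}).
\item We show that each of these conditions on the base theory is necessary
(Theorem~\ref{thm:sharp}). This yields a characterization of nfcp by local
extensions.
\end{itemize}

\noindent\emph{Structure of the paper.} Section~\ref{sec:prelim} fixes the
terminology. Section~\ref{sec:base} treats finiteness conditions on base
theories, and Section~\ref{sec:local} the corresponding conditions on local
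extensions. Symbol elimination is the subject of Section~\ref{sec:elim}, and
uniform interpolation that of Section~\ref{sec:ui}.

\section{Preliminaries}\label{sec:prelim}

Let $\T_0$ be a first-order theory in a signature $\Pi_0$, let $\Sigma$ be a
finite set of new function symbols (\emph{extension symbols}), and let $C$ be
an infinite set of \emph{free constants}, which may occur in ground formulae.
An \emph{extension} of $\T_0$ is a theory $\T=\T_0\cup\K$, where $\K$ is a
finite set of universal sentences over $\Pi_0\cup\Sigma$, each containing an
extension symbol, in which every variable occurs below an extension symbol. For
$\K=\emptyset$ we write $\T_0\cup\UIF_\Sigma$.

An \emph{extension term} is a term with root in $\Sigma$. We write $\st(G)$ for
the set of ground subterms of $G$ and $\est(G)$ for the extension terms among
them. For a finite set $S$ of ground terms, $\K[S]$ is the conjunction of the
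finitely many ground instances of $\K$ whose extension terms all lie in $S$.

Two theories are \emph{companions} if every model of either embeds into a model
of the other. A \emph{model companion} is a model complete companion. Modulo a
model complete theory every formula is equivalent to an existential one. We
will use the condition
\begin{description}
\item[(QE)] $\T_0$ has a companion $\T_0^*$ with quantifier elimination.
\end{description}
The case $\T_0^*=\T_0$ is allowed, so (QE) covers both situations considered in
\cite[Section~5]{S18}. A ground formula is satisfiable w.r.t.\
$\T_0\cup\UIF_\Sigma$ iff it is satisfiable w.r.t.\ $\T_0^*\cup\UIF_\Sigma$:
embed the $\Pi_0$-reduct of a model and extend the functions arbitrarily.

\begin{defi}[Ground Interpolation]
Let $A,B$ be ground formulae with $A\wedge B\models_\T\bot$. An
\emph{interpolant} is a formula $I$ with $A\models_\T I$ and
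$I\wedge B\models_\T\bot$. The theory $\T$ has \emph{ground interpolation} if
there is always a ground interpolant whose free constants occur in both $A$ and
$B$. The theory $\T_0$ has \emph{general ground interpolation} if in every
theory $\T_0\cup\UIF_\Sigma$ there is always a ground interpolant whose free
constants and extension symbols occur in both $A$ and $B$.
\end{defi}

The definition in \cite{BGR14,S18} also allows free predicate symbols, so it
implies ours. It holds for theories with strong sub-amalgamation, in particular
for universal theories with quantifier elimination \cite{BGR14}.

\begin{defi}[Projection, Uniform Interpolant]
Let $\Sigma_P\subseteq\Sigma$ be a set of \emph{parameters}, and let
$A(\bar c,\bar e)$ be a ground formula whose free constants are divided into
retained constants $\bar c$ and eliminated constants $\bar e$. A \emph{context}
is a ground formula over $\Pi_0\cup\Sigma_P\cup C$ which contains no constant
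of $\bar e$. A sentence $I$ over $\Pi_0\cup\Sigma_P\cup\bar c$ is a
\emph{projection} of $A$ if
\begin{enumerate}
\item $A\models_\T I$, and
\item $I\wedge B\models_\T\bot$ for every context $B$ with
$A\wedge B\models_\T\bot$.
\end{enumerate}
A \emph{uniform interpolant} is a ground projection. The theory $\T$ has
\emph{uniform interpolation w.r.t.\ $\Sigma_P$} if every $A(\bar c,\bar e)$ has
one. If $\Sigma_P$ is not mentioned, we mean $\Sigma_P=\Sigma$.
\end{defi}

A projection $I$ which is a universal sentence is a strongest universal
consequence of $A$ in the retained symbols. Thus $\neg I$ is, modulo $\T$, the
weakest existential constraint on $\Sigma_P$ and $\bar c$ which makes $A$
unsatisfiable. If $I$ is ground, $\neg I$ is the weakest such ground
constraint. Renaming the constants of a context outside $\bar c$ does not
affect (2). Hence naming subterms of $A$ by new eliminated constants does not
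change its projections.

\begin{thm}[\cite{CGGMR21}]\label{thm:cggmr}
A universal theory has uniform interpolation iff it has a model completion,
that is, a companion with quantifier elimination.
\end{thm}

\section{Finiteness Conditions on Base Theories}\label{sec:base}

In this section $\T^*$ is any theory, not necessarily complete. All bounds are
required to hold in all its models simultaneously. We write $\varphi(M;\bar a)$
for the set defined by $\varphi(\bar x;\bar a)$ in $M$.

\subsection{Uniform Finiteness and Stability}

\begin{defi}
$\T^*$ is \emph{uniformly finite} (it eliminates $\exists^\infty$) if for every
formula $\varphi(x;\bar u)$ there is $N$ such that every finite set
$\varphi(M;\bar c)$ has at most $N$ elements. It is \emph{uniformly finite on
quotients} if for every formula $\varepsilon(\bar z,\bar z';\bar u)$ there is
$N$ such that, whenever $\varepsilon(M;\bar c)$ is an equivalence relation with
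finitely many classes, it has at most $N$ classes.
\end{defi}

A \emph{ladder} of length $n$ for $\delta(\bar x;\bar z)$ consists of tuples
$\bar b_i,\bar a_i$ ($1\le i\le n$) in a model of $\T^*$ such that
$\delta(\bar b_i;\bar a_j)$ holds iff $i\le j$. The formula is \emph{stable} if
the length of its ladders is bounded. We say that $\T^*$ has \emph{nfcp} if it
is uniformly finite on quotients and all formulae are stable. For complete
theories this is equivalent to the usual definition
\cite[II.4.2, II.4.4]{Sh90}.

Equations $s(\bar x)\approx t(\bar z)$, equivalence relations, and formulae in
which $\bar x$ or $\bar z$ does not occur have no ladder of length $2$.
Polynomial equations $p(\bar x;\bar z)\approx0$ over fields are stable too. A
ladder of length $n$ gives a matrix $(p(\bar b_i;\bar a_j))$ of rank $n-1$, and
this rank is at most the number of monomials of $p$.

For a nonempty definable set $X$ let $\rho_\delta(X)\ge0$. Let
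$\rho_\delta(X)\ge n+1$ if, for some $\bar a$, both $X\cap\delta(M;\bar a)$ and
$X\setminus\delta(M;\bar a)$ are nonempty and have $\rho_\delta\ge n$. This
rank is monotone in $X$. We use the following standard fact: \emph{if $\delta$
is stable, then $\rho_\delta$ has a finite bound, computable from a bound on
the length of ladders} (\cite[II.2.2]{Sh90}, \cite[Lemma~6.7.9]{H93}).

\begin{exa}\label{ex:uf}
Complete $\omega$-categorical theories, such as those of infinite sets and of
dense total orders without endpoints, have both finiteness properties, because
there are only finitely many types of tuples $\bar c$. In linear real
arithmetic and in real closed fields, a definable subset of the line is
infinite iff it contains an interval. So these theories are uniformly finite,
and $N$ can be found with their decision procedures. Definable choice of
representatives \cite[Chapter~6]{vdD98} extends this to quotients. The
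$p$-adic numbers are uniformly finite, but not on quotients \cite{J20}.
Presburger arithmetic is not uniformly finite, as $0<x<u$ shows.
\end{exa}

A theory is \emph{convex} if a conjunction of literals entails a disjunction of
equations between variables only when it entails one of them.

\begin{lem}\label{lem:convex}
If $\T_0$ is convex and satisfies (QE), then $\T_0^*$ is uniformly finite.
\end{lem}

\begin{proof}
Let $\varphi(x;\bar u)$ be a conjunction of literals, and suppose that
$\varphi(M;\bar c)$ has exactly $n\ge2$ elements. By quantifier elimination,
$\bar c$ satisfies a conjunction of literals $\chi(\bar u)$ which implies that
$\varphi$ has at most $n$ solutions. Then
$\chi\wedge\bigwedge_{i=0}^n\varphi(x_i;\bar u)$ entails
$\bigvee_{i<j}x_i\approx x_j$, in $\T_0^*$ and hence in $\T_0$. By convexity it
entails one of these equations, which is false in $M$. So a finite set defined
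by a conjunction of literals has at most one element. For an arbitrary formula,
take for $N$ the number of disjuncts in a quantifier-free disjunctive normal
form.
\end{proof}

\subsection{Empty Intersections Have Small Witnesses}

\begin{lem}\label{lem:helly}
Let $\Delta$ be a finite set of formulae $\delta(\bar x;\bar z)$ and $\Theta$ a
finite set of Boolean combinations of them. Assume one of the following:
\begin{enumerate}
\item[(i)] $\T^*$ is uniformly finite, and each $\delta\in\Delta$ is an
equation $s(\bar x)\approx t(\bar z)$ or omits one of the tuples
$\bar x,\bar z$;
\item[(ii)] $\T^*$ is uniformly finite on quotients, and each $\delta\in\Delta$
is stable.
\end{enumerate}
Then for every formula $\varphi(\bar x;\bar u)$ there is a number $h$ with the
following property. If $M\models\T^*$, and $\F$ is a finite set of pairs
$(\theta,\bar a)$ with $\theta\in\Theta$ such that
\[
\varphi(M;\bar c)\cap\bigcap_{(\theta,\bar a)\in\F}\theta(M;\bar a)=\emptyset,
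\]
then the same holds for a subset of $\F$ with at most $h$ elements. The number
$h$ is computable if the finiteness bounds and the ladder bounds are.
\end{lem}

No stability assumption is made on $\varphi$.

\begin{proof}
Let $M\models\T^*$. By a set we mean a subset of $M^{|\bar x|}$ definable with
parameters. We define ideals $\I_0,\I_1,\dots$ of sets. Let
$\I_0=\{\emptyset\}$. Given $\I_j$, a set $X$ and $\delta\in\Delta$, consider
the equivalence relation
\[
\bar a\sim^j_{X,\delta}\bar a'\quad\text{iff}\quad
X\cap\bigl(\delta(M;\bar a)\mathbin{\triangle}\delta(M;\bar a')\bigr)\in\I_j .
\]
Let $X\in\I_{j+1}$ iff $\sim^j_{X,\delta}$ has finitely many classes for every
$\delta\in\Delta$. This is again an ideal. Shrinking $X$ coarsens the relation,
and the relation for $X\cup Y$ is the intersection of those for $X$ and $Y$.

\smallskip
\noindent\emph{Claim 1. There is $J$, independent of $M$, such that all sets
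lie in $\I_J$.}

In both cases all $\delta\in\Delta$ are stable, so
$\rho=\sum_{\delta\in\Delta}\rho_\delta$ is bounded independently of $M$. We
show by induction that a nonempty $X$ with $\rho(X)<j$ lies in $\I_j$. For
$j=0$ there is nothing to show. Let $\rho(X)<j+1$ and $\delta\in\Delta$. For
each $\bar a$, one of the parts $X\cap\delta(M;\bar a)$ and
$X\setminus\delta(M;\bar a)$ is empty or has smaller $\rho_\delta$ than $X$.
The other ranks do not increase, so this part lies in $\I_j$. The tuples for
which the first part lies in $\I_j$ are mutually equivalent, and so are those
for which the second does. Thus there are at most two classes, and
$X\in\I_{j+1}$.

\smallskip
\noindent\emph{Claim 2. For all $j$ and $\varphi$, the condition
$\varphi(M;\bar c)\in\I_j$ is expressed by a formula in $\bar c$ which does not
depend on $M$. Moreover, there is $N_{j,\varphi}$ such that, for
$X=\varphi(M;\bar c)$, each $\sim^j_{X,\delta}$ has either infinitely many or
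at most $N_{j,\varphi}$ classes.}

The first statement is clear for $j=0$. Assume it for $j$ and all $\varphi$.
Applied to $\varphi\wedge\neg(\delta(\bar x;\bar z)\leftrightarrow
\delta(\bar x;\bar z'))$, it shows that $\sim^j_{X,\delta}$ is defined by a
fixed formula with parameters $\bar c$. In case (ii) this gives the bound.

In case (i), if $\delta$ omits $\bar x$ or $\bar z$, there are at most two
classes. If $\delta$ is $s(\bar x)\approx t(\bar z)$, consider
\[
V=\{t(\bar a)\mid X\cap\delta(M;\bar a)\notin\I_j\}\subseteq M,
\]
which is also defined by a fixed formula with parameters $\bar c$. Tuples with
the same value of $t$ define the same set. Tuples with different values define
disjoint sets, so they are equivalent iff both values lie outside $V$. Hence
there are $|V|$ or $|V|+1$ classes, and uniform finiteness gives the bound.

In both cases $X\in\I_{j+1}$ iff each $\sim^j_{X,\delta}$ has at most
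$N_{j,\varphi}$ classes. This proves the first statement for $j+1$.

\smallskip
\noindent\emph{Claim 3. For all $j$ and $\varphi$ there is $h_{j,\varphi}$ with
the property in the lemma for all $\bar c$ such that
$\varphi(M;\bar c)\in\I_j$.}

Take $h_{0,\varphi}=0$. Let $X=\varphi(M;\bar c)\in\I_{j+1}$ and let $\F$ be as
in the lemma. Call $(\theta,\bar a)$ and $(\theta',\bar a')$ similar if
$\theta=\theta'$ and $\bar a\sim^j_{X,\delta}\bar a'$ for all
$\delta\in\Delta$. There are at most $L=|\Theta|\,N_{j,\varphi}^{|\Delta|}$
similarity classes. Since $\theta$ is a Boolean combination of formulae in
$\Delta$, similar pairs define sets which differ within $X$ by a member of
$\I_j$.

Let $\F_0\subseteq\F$ contain one representative of each class which meets
$\F$, and put $X'=X\cap\bigcap_{\F_0}\theta(M;\bar a)$. Every point of $X'$
lies outside the set defined by some member of $\F$, but inside the set defined
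by its representative. So $X'$ is covered by finitely many members of $\I_j$,
and $X'\in\I_j$. The set $X'$ is defined by an instance of one of the finitely
many formulae
\[
\varphi'=\varphi(\bar x;\bar u)\wedge\theta_1(\bar x;\bar z_1)\wedge\dots
\wedge\theta_l(\bar x;\bar z_l),\qquad l\le L,\quad\theta_i\in\Theta .
\]
By induction, at most $h_{j,\varphi'}$ further members of $\F$ make the
intersection empty. Take $h_{j+1,\varphi}=L+\max_{\varphi'}h_{j,\varphi'}$.

\smallskip
The lemma follows with $h=h_{J,\varphi}$. All formulae and numbers above were
constructed explicitly from the finiteness bounds and the ladder bounds.
\end{proof}

\section{Local Theory Extensions}\label{sec:local}

An axiom is \emph{flat and linear} if it has the form
\[
\forall\bar x_1\dots\bar x_r\;
\kappa\bigl(\bar x_1,f_1(\bar x_1);\ \dots;\ \bar x_r,f_r(\bar x_r)\bigr),
\]
where $f_i\in\Sigma$, the $\bar x_i$ are disjoint tuples of distinct variables,
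and $\kappa(\bar w_1;\dots;\bar w_r)$ is a quantifier-free $\Pi_0$-formula. We
call the tuples $\bar w_i$ its \emph{blocks}. Each block stands for the
arguments and the value of one function application.

\begin{defi}[Locality \cite{S05}]
An extension $\T=\T_0\cup\K$ is \emph{local} if, for every ground formula $G$
with $G\models_\T\bot$, the formula $\K[\est(G)]\wedge G$ is unsatisfiable
w.r.t.\ $\T_0\cup\UIF_\Sigma$. In this paper the axioms of a local extension
are always assumed to be flat and linear.
\end{defi}

What matters below is how an axiom relates different blocks. Conditions on a
single block are unrestricted.

\begin{defi}[Coupling]
Assume (QE). A set of flat and linear axioms is
\begin{enumerate}
\item \emph{coupled by equalities} if each $\kappa$ is a Boolean combination of
formulae which involve at most one block, and of equations $s\approx t$ in
which each side involves at most one block;
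\item \emph{stably coupled} if each $\kappa$ is a Boolean combination of
formulae which are stable in $\T_0^*$ for every division of the blocks into two
groups.
\end{enumerate}
\end{defi}

Condition (1) implies (2). The congruence axioms
$\bar x\approx\bar x'\to f(\bar x)\approx f(\bar x')$ satisfy (1), and so do
injectivity and guarded boundedness axioms.

\begin{exa}\label{ex:collinear}
Let $\T_0$ be the theory of real closed fields, and let $\K$ say that no three
points of the graph of $f$ are collinear:
\[
\bigwedge_{i<j}x_i\not\approx x_j\ \to\
(x_2-x_1)(f(x_3)-f(x_1))\not\approx(x_3-x_1)(f(x_2)-f(x_1)).
\]
This axiom is stably coupled. The extension is local: in a countable model of
$\K[\est(G)]\wedge G$, keep the finitely many values of $f$ named in $G$ and
choose the others one at a time. Only finitely many values are forbidden at
each step.
\end{exa}

\section{Symbol Elimination in Theory Extensions}\label{sec:elim}

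In this section we assume (QE). Let $\T=\T_0\cup\K$ be a local extension, let
$\K^+$ be $\K$ together with the congruence axioms for $\Sigma$, and let
$\Sigma_P\subseteq\Sigma$.

An \emph{entry} is a tuple $(f;\bar u,v)$, where $f\in\Sigma$ and $\bar u,v$
are variables or elements of a structure. It is read as ``$f(\bar u)=v$''. For
a finite set $E$ of entries, $\K^+\langle E\rangle$ is the conjunction of all
$\Pi_0$-formulae $\kappa(\bar w_1;\dots;\bar w_r)$ such that $\kappa$ comes
from an axiom in $\K^+$ with symbols $f_1,\dots,f_r$ and $(f_i;\bar w_i)\in E$
for all $i$.

The procedure in \cite{S18} instantiates the axioms with a given set of ground
terms. We also instantiate them with $k$ \emph{unspecified} applications of
each parameter, which stand for the terms of an unknown context. All constants
in $\bar e$ can then be eliminated, wherever they occur. Given
$A(\bar c,\bar e)$ and $k\ge0$, we proceed as follows.

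\begin{description}
\item[Step 1] Purify $A$. After enlarging $\bar e$, it has the form
$A_0(\bar c,\bar e)\wedge\mathsf{Def}$, where $A_0$ contains no extension
symbol and $\mathsf{Def}$ is a conjunction of equations $f(\bar u)\approx v$
with $\bar u,v$ among $\bar e$. Replace $\bar e$ by variables $\bar x$. Then
$\mathsf{Def}$ becomes a set $E(\bar x)$ of entries.
\item[Step 2] Let $Z_k$ consist of the entries $(p;\bar y_{p,j},z_{p,j})$, for
$p\in\Sigma_P$ and $1\le j\le k$, built from new variables.
\item[Step 3] Compute a quantifier-free formula
$\gamma_k(\bar c,\bar y,\bar z)$ equivalent w.r.t.\ $\T_0^*$ to
\[
\exists\bar x\,\bigl(A_0(\bar c,\bar x)\wedge
\K^+\langle E(\bar x)\cup Z_k\rangle\bigr).
\]
\item[Step 4] Replace each $z_{p,j}$ in $\gamma_k$ by $p(\bar y_{p,j})$, and
quantify the variables $\bar y$ universally. Call the resulting sentence
$\Gamma_k$.
\end{description}

\subsection{Soundness and Completeness}

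Let $M$ be a model of $\T$ which interprets $\bar c$, and let $M^*$ be a model
of $\T_0^*$ containing its $\Pi_0$-reduct. An \emph{$M$-entry} is an entry
$(p;\bar a,p_M(\bar a))$ with $p\in\Sigma_P$ and $\bar a$ in $M$. For a finite
set $Z$ of $M$-entries let
\[
X(Z)=\{\bar b\text{ in }M^*\mid M^*\models A_0(\bar c,\bar b)\wedge
\K^+\langle E(\bar b)\cup Z\rangle\}.
\]

\begin{lem}\label{lem:meaning}
$M\models\Gamma_k$ iff $X(Z)\neq\emptyset$ for every set $Z$ of $M$-entries
with at most $k$ entries for each parameter.
\end{lem}

\begin{proof}
The formula $\gamma_k$ is quantifier-free, so on elements of $M$ it has the
same truth value in $M$ and in $M^*$. Thus $\Gamma_k$ says that
$X(Z)\neq\emptyset$ whenever $Z$ is given by $k$ argument tuples, not
necessarily distinct, for each parameter. Removing entries from $Z$ can only
enlarge $X(Z)$.
\end{proof}

\begin{thm}\label{thm:complete}
The following hold.
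\begin{enumerate}
\item $A\models_\T\Gamma_k$ for every $k$.
\item If $B$ is a context with at most $k$ extension terms and
$A\wedge B\models_\T\bot$, then $\Gamma_k\wedge B\models_\T\bot$.
\item If $A$ has a universal projection, then some $\Gamma_k$ is one.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If $M$ is a model of $\T$ and $A$, the value of $\bar e$ in $M$ belongs to
every $X(Z)$.

(2) Let $M$ be a model of $\T$ and of $\Gamma_k\wedge B$. Let $Z$ be the set of
$M$-entries obtained by evaluating the extension terms of $B$. By
Lemma~\ref{lem:meaning} there is $\bar b\in X(Z)$. Expand $M^*$ as follows.
Interpret $\bar e$ by $\bar b$ and the other free constants as in $M$.
Interpret the extension symbols according to the entries in $E(\bar b)\cup Z$,
and arbitrarily elsewhere. This is well defined because $\K^+$ contains the
congruence axioms.

The expansion satisfies $A$. By induction on terms, every term of $B$ has the
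same value as in $M$, so it satisfies $B$. Each instance in
$\K[\est(A\wedge B)]$ evaluates to a conjunct of
$\K^+\langle E(\bar b)\cup Z\rangle$, so it holds as well. Therefore
$\K[\est(A\wedge B)]\wedge A\wedge B$ is satisfiable w.r.t.\
$\T_0^*\cup\UIF_\Sigma$, and hence w.r.t.\ $\T_0\cup\UIF_\Sigma$. By locality,
$A\wedge B$ is satisfiable w.r.t.\ $\T$.

(3) Let $U=\forall\bar y\,\psi(\bar y)$ be a universal projection, and let
$\bar d$ be new constants. The context $\neg\psi(\bar d)$ is inconsistent with
$A$. By (2) it is inconsistent with some $\Gamma_k$, so $\Gamma_k\models_\T U$.
With (1), it follows that $\Gamma_k$ is a projection.
\end{proof}

Parts (1) and (2) give, in every local extension, a universal interpolant which
depends on $B$ only through its size. We now remove this last dependence.

\subsection{Existence of Strongest Consequences}

Let $\K_P$ be the set of axioms in $\K$ in which some parameter occurs. We
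consider two hypotheses:
\begin{description}
\item[(H1)] $\T_0^*$ is uniformly finite and $\K_P$ is coupled by equalities.
\item[(H2)] $\T_0^*$ is uniformly finite on quotients and $\K_P$ is stably
coupled.
\end{description}
If $\T_0^*$ has nfcp, then (H2) holds for every local extension.

\begin{thm}\label{thm:stab}
Assume (H1) or (H2). For every ground formula $A(\bar c,\bar e)$ there is $k$
such that $\Gamma_k$ is a universal projection of $A$. For fixed $\K$, both $k$
and $\Gamma_k$ can be computed from $A$ if quantifier elimination and the
finiteness bounds of $\T_0^*$ are effective.
\end{thm}

\begin{proof}
The conjuncts of $\K^+\langle E(\bar x)\cup Z\rangle$ are of three kinds.
\begin{itemize}
\item Those which use only entries in $E(\bar x)$. Let
$\varphi(\bar x;\bar c)$ be their conjunction with $A_0$.
\item Those which use only entries in $Z$. They are true if $Z$ consists of
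$M$-entries, since $M\models\K$.
\item Mixed conjuncts. Each comes from $\K_P$ or from a congruence axiom and
has the form $\theta(\bar x;\bar a)$. Here $\theta(\bar x;\bar z)$ is obtained
from $\kappa$ by filling some blocks with entries of $E(\bar x)$, and $\bar a$
lists the entries of $Z$ which fill the other blocks.
\end{itemize}
The formulae $\theta$ form a finite set $\Theta$ which does not depend on $M$
or $Z$. We give them a common tuple $\bar z$ by adding dummy variables.
Identifying variables on one side of a formula and adding dummy variables
create no longer ladders. So (H1) yields hypothesis (i) of
Lemma~\ref{lem:helly}, and (H2) yields hypothesis (ii), with ladder bounds
depending only on $\K$. Let $h$ be the number which the lemma gives for
$\varphi$. Let $r$ bound the number of blocks of the axioms in $\K^+$, and put
$k=hr$.

Let $M$ be a model of $\T$ and $\Gamma_k$, and suppose that $X(Z)=\emptyset$
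for a finite set $Z$ of $M$-entries. By Lemma~\ref{lem:helly}, at most $h$
mixed conjuncts are already inconsistent with $\varphi(\bar x;\bar c)$ in
$M^*$. They use a set $Z'\subseteq Z$ of at most $k$ entries. Then
$X(Z')=\emptyset$, contrary to Lemma~\ref{lem:meaning}. So all sets $X(Z)$ are
nonempty, and $M\models\Gamma_n$ for all $n$. By
Theorem~\ref{thm:complete}(1,2), $\Gamma_k$ is a projection.
\end{proof}

\begin{exa}
In Example~\ref{ex:collinear} let $\Sigma_P=\{f\}$, and let $A$ be
\[
e_1<e_2<0\ \wedge\ f(e_1)\approx c\ \wedge\ f(e_2)\approx c .
\]
The constants $e_1,e_2$ occur below a parameter, so the procedure in
\cite{S18} does not eliminate them. A universal projection is
$U=\forall y\,(f(y)\approx c\to y<0)$. Indeed, $A$ entails $U$, because the
graph has no third point of height $c$. Conversely, in a model of $\T$ and $U$,
a finite set $Z$ of points of the graph contains at most two points of height
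$c$, all with negative abscissa. We can add the missing ones while avoiding
finitely many abscissae. So $X(Z)\ne\emptyset$, and $U$ entails every
$\Gamma_k$.
\end{exa}

\begin{rem}
Theorem~\ref{thm:stab} gives weakest existential constraints, whereas
\cite[Theorem~5.4]{S18} concerns weakest \emph{universal} constraints, compared
modulo $\T_0$. The latter need not exist under our hypotheses. Over infinite
sets, let $\K$ say that $f$ is injective and that
$y\approx f(x)\to p(y)\not\approx y$, with $\Sigma_P=\{p\}$ and $A=\top$. This
extension is local, by the argument in Example~\ref{ex:collinear}, and
satisfies (H1). Each universal constraint ``$p$ moves at most $n$ points'' is
inconsistent with $\T$. By compactness, a sentence which follows from each of
them holds in a countable structure in which $p$ moves infinitely many points.
Such a structure expands to a model of $\T$.
\end{rem}

\subsection{The Conditions on the Base Theory Are Necessary}

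The next lemma adapts the usual passage from covers to model completions
\cite{CGGMR21}.

\begin{lem}\label{lem:companion}
If every ground formula $A(\bar c,\bar e)$ has a universal projection $U_A$ for
$\Sigma_P=\Sigma$, then $\T$ has a model companion.
\end{lem}

\begin{proof}
Let $\T_\forall$ be the set of universal consequences of $\T$. It suffices to
axiomatize its existentially closed models \cite[Section~8.3]{H93}. We show
that they are the models of $\T_\forall$ which satisfy all sentences
$\forall\bar u\,(U_A(\bar u)\to\exists\bar x\,A(\bar u,\bar x))$.

Let $M$ satisfy these sentences, and let $A(\bar c,\bar x)$ have a solution in
a model of $\T_\forall$ extending $M$. We may enlarge that model to a model of
$\T$. There $U_A(\bar c)$ holds. Being universal, it holds in $M$, so $A$ has a
solution in $M$.

Conversely, let $M$ be existentially closed with $M\models U_A(\bar c)$, and
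embed $M$ into a model $N$ of $\T$. Then $N\models U_A(\bar c)$. Every finite
part of the diagram of $(M,\bar c)$ is a context which is true in $N$, and so
it is consistent with $A$ w.r.t.\ $\T$. By compactness $A(\bar c,\bar x)$ has a
solution in a model of $\T$ extending $M$, and hence in $M$.
\end{proof}

\begin{thm}\label{thm:sharp}
Assume (QE), and fix one row of the following table.
\begin{center}
\begin{tabular}{|l|l|}
\hline
Class of local extensions & Condition on $\T_0^*$\\
\hline
coupled by equalities & uniformly finite\\
stably coupled & uniformly finite on quotients\\
all & nfcp\\
\hline
\end{tabular}
\end{center}
The following are equivalent:
\begin{enumerate}
\item $\T_0^*$ satisfies the condition.
\item In every extension of $\T_0$ in the class, and for every $\Sigma_P$,
every ground formula has a universal projection.
\item Every extension of $\T_0$ in the class has a model companion.
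\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:stab} and Lemma~\ref{lem:companion} give
$(1)\Rightarrow(2)\Rightarrow(3)$. Assume that (1) fails.

\smallskip
\noindent\emph{Large minimal inconsistent families.} We find quantifier-free
formulae $\varphi(\bar x;\bar u)$ and $\theta(\bar x;\bar z)$ such that, for
arbitrarily large $n$, some $M\models\T_0^*$ contains tuples $\bar c$ and
$\bar a_i,\bar b_i$ ($1\le i\le n$) with
\begin{equation}\label{eq:fcp}
M\models\bigwedge_i\varphi(\bar b_i;\bar c)\ \wedge\
\bigwedge_{i\ne j}\theta(\bar b_i;\bar a_j)\ \wedge\
\neg\exists\bar x\Bigl(\varphi(\bar x;\bar c)\wedge
\bigwedge_j\theta(\bar x;\bar a_j)\Bigr).
\end{equation}
\begin{itemize}
\item Suppose that $\varphi(x;\bar u)$ defines arbitrarily large finite sets.
Let $\theta$ be $x\not\approx z$, and let $a_i=b_i$ enumerate such a set.
\item Suppose that $\varepsilon(\bar v,\bar v';\bar u)$ defines equivalence
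relations with arbitrarily large finite numbers of classes. We may assume that
it always defines an equivalence relation, by using the total relation for the
other parameters. Then
$\bar w\approx\bar w'\wedge\varepsilon(\bar v,\bar v';\bar w)$ is an
equivalence relation between $\bar x=(\bar v,\bar w)$ and
$\bar z=(\bar v',\bar w')$, and so it is stable. Let $\theta$ be its negation,
and let $\varphi$ be $\bar w\approx\bar u$. Let
$\bar a_i=\bar b_i=(\bar v_i,\bar c)$, where the $\bar v_i$ represent the
classes of $\varepsilon(M;\bar c)$.
\item Suppose that $\delta(\bar x;\bar y)$ is unstable. We argue as in
\cite[II.4.2]{Sh90}. Take a ladder $\bar b_i,\bar d_i$ ($0\le i\le n$). Let
$\varphi(\bar x;\bar c)$ be
$\neg\delta(\bar x;\bar d_0)\wedge\delta(\bar x;\bar d_n)$, let $\theta$ be
$\delta(\bar x;\bar y)\leftrightarrow\delta(\bar x;\bar y')$, and let
$\bar a_j=(\bar d_{j-1},\bar d_j)$.
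\end{itemize}
The first case applies to the first row, the second to the second row, and the
second or third to the last row. By \eqref{eq:fcp}, $\theta(\bar b_i;\bar a_i)$
is false. So the $\bar a_i$ are pairwise distinct, and so are the $\bar b_i$.

\smallskip
\noindent\emph{The extension.} Take new function symbols $p,q,r$. Write
$P(\bar z)$ for $p(\bar z)\not\approx z_1$, $Q(\bar x)$ for
$q(\bar x)\not\approx x_1$, and $R(\bar x,\bar z')$ for
$r(\bar x,\bar z')\not\approx x_1$. Let $\K$ consist of the universal closures
of
\begin{align}
P(\bar z)\wedge Q(\bar x)&\to\theta(\bar x;\bar z),\label{eq:ax1}\\
P(\bar z)\wedge R(\bar x,\bar z')&\to
\bar z\approx\bar z'\vee\theta(\bar x;\bar z).\label{eq:ax2}
\end{align}
The extension $\T=\T_0\cup\K$ is local. Indeed, in a model of
$\K[\est(G)]\wedge G$ we can let each of $p,q,r$ return its first argument at
all applications not named in $G$. This preserves $G$ and makes all remaining
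instances of the axioms vacuous. By the choice of $\theta$, the extension
belongs to the class under consideration.

\smallskip
\noindent\emph{There is no model companion.} Suppose that $\T'$ is one. Let
$A(\bar c,\bar e)$ be $\varphi(\bar e;\bar c)\wedge Q(\bar e)$. Modulo $\T'$,
the formula $\neg\exists\bar x\,A(\bar c,\bar x)$ is equivalent to some
$\exists\bar y\,B(\bar c,\bar y)$ with $B$ quantifier-free. Then $A\wedge B$ is
unsatisfiable w.r.t.\ $\T'$, and hence w.r.t.\ $\T$.

Choose $M$ as in \eqref{eq:fcp}, with $n\ge2$ larger than the number of
extension terms of $B$. Embed $M$ into a model of $\T_0$, and expand the latter
so that
\[
P=\{\bar a_1,\dots,\bar a_n\},\qquad Q=\emptyset,\qquad
R=\{(\bar b_i,\bar a_i)\mid 1\le i\le n\}.
\]
This gives a model $M_0$ of $\T$. Choose $M_0\subseteq M_1\subseteq M_2$ with
$M_1\models\T'$ and $M_2\models\T$. By \eqref{eq:ax1}, a solution of
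$A(\bar c,\bar x)$ in $M_2$ would satisfy
$\varphi(\bar x;\bar c)\wedge\bigwedge_j\theta(\bar x;\bar a_j)$. This
contradicts \eqref{eq:fcp}, since the $\Pi_0$-reduct of $M_2$ embeds into a
model of $\T_0^*$, which is an elementary extension of $M$. So $A$ has no
solution in $M_1$ either. Hence $B(\bar c,\bar m)$ holds in $M_1$, and in
$M_2$, for some $\bar m$.

By the choice of $n$, there is $i$ such that the evaluation of
$B(\bar c,\bar m)$ applies neither $p$ to $\bar a_i$ nor $q$ to $\bar b_i$.
Change these two values in $M_2$ so that $\bar a_i$ leaves $P$ and $\bar b_i$
enters $Q$. Then $B(\bar c,\bar m)$ still holds, and $A(\bar c,\bar b_i)$ now
holds. The only instances of the axioms whose premises have become true are
those of \eqref{eq:ax1} with $\bar x=\bar b_i$ and $\bar z\ne\bar a_i$ in $P$.
Their conclusions follow from \eqref{eq:ax2} and $R(\bar b_i,\bar a_i)$. We
have obtained a model of $\T$ and $A\wedge B$, a contradiction.
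\end{proof}

\section{Uniform Interpolation in Theory Extensions}\label{sec:ui}

\subsection{Previous Work}

We recall the notions of Totla and Wies \cite{TW13}, in the form given in
\cite[Definitions~6.2 and~6.3]{S18}. Here $\K$ need not be flat or linear.

\begin{defi}\label{def:W}
An \emph{amalgamation closure} for $\T=\T_0\cup\K$ assigns to finite sets
$S,S'$ of ground terms a finite set $W(S,S')$ of ground terms such that:
\begin{enumerate}
\item $\st(\K)\cup\st(S)\subseteq W(S,S')$;
\item $W$ is monotone in both arguments;
\item $W(W(S,S'),W(S',S))\subseteq W(S,S')$;
\item $W(\pi(S),\pi(S'))=\pi(W(S,S'))$ for every map $\pi:C\to C$ which does
not identify a constant occurring only in $S$ with one occurring only in $S'$;
\item every free constant in $W(S,S')$ occurs in $S$.
\end{enumerate}
We write $W(A,B)$ for $W(\st(A),\st(B))$. The extension is \emph{$W$-separable}
if, for all ground $A,B$ with $A\wedge B\models_\T\bot$, the formula
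\[
\K[W(A,B)]\wedge A\wedge\K[W(B,A)]\wedge B
\]
is unsatisfiable w.r.t.\ $\T_0\cup\UIF_\Sigma$.
\end{defi}

By \cite[Theorem~6.15]{S18}, a $W$-separable extension of a theory with general
ground interpolation has ground interpolation. The interpolant obtained there
depends on $B$ twice: through the call to the interpolation procedure, and
through the instances $\K[W(A,B)]$. We remove the two dependencies in this
order.

\subsection{From Ground to Uniform Interpolants}

\begin{thm}\label{thm:onecall}
Assume (QE), and let $\T$ be a local extension satisfying (H1) or (H2) for
$\Sigma_P$. For every $A(\bar c,\bar e)$ there is a context $B_A$ with
$A\wedge B_A\models_\T\bot$ such that every ground interpolant of $A$ and $B_A$
over $\Pi_0\cup\Sigma_P\cup\bar c$ is a uniform interpolant of $A$.

In particular, if (H1) or (H2) holds for $\Sigma_P=\Sigma$, then $\T$ has
uniform interpolation iff it has ground interpolation.
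\end{thm}

\begin{proof}
Let $\Gamma_k=\forall\bar y\,\psi(\bar c,\bar y)$ be the projection given by
Theorem~\ref{thm:stab}. Put $B_A=\neg\psi(\bar c,\bar d)$, with new constants
$\bar d$. Then $A\wedge B_A\models_\T\bot$. An interpolant $I$ as in the
statement entails $\psi(\bar c,\bar d)$ and does not contain $\bar d$. So
$A\models_\T I\models_\T\Gamma_k$, and $I$ is a projection. For the last
statement, note also that a uniform interpolant is an interpolant for every
context inconsistent with $A$.
\end{proof}

\subsection{$W$-Separability and Uniform Interpolation}

We assume from now on:
\begin{description}
\item[(Fin)] There is a finite set $F$ of function and constant symbols of
$\Pi_0$ such that every quantifier-free $\Pi_0$-formula is equivalent w.r.t.\
$\T_0$ to one whose function and constant symbols lie in $F$.
\end{description}
This holds for every finite signature, and it does not restrict the predicate
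symbols. Call a ground term \emph{shallow} if it is a free constant, or a
symbol of $F\cup\Sigma$ applied to free constants.

\begin{lem}\label{lem:collapse}
Let $W$ be an amalgamation closure. For every $A(\bar c,\bar e)$ there is a
finite set $S_A$ of ground terms, whose free constants occur in $A$, such that
$W(A,B)\subseteq S_A$ for every context $B$ whose terms are shallow.
\end{lem}

\begin{proof}
Let $b$ be a new constant, and let $S_0$ be the finite set of shallow terms
over $\bar c$ and $b$. Put $S_A=W(\st(A),S_0)$. By condition (5) of
Definition~\ref{def:W}, its free constants occur in $A$. Let $\pi$ fix the
constants of $A$ and send all other free constants to $b$. This map is allowed
in condition (4), and $\pi(\st(B))\subseteq S_0$. By (5), (4) and (2), in this
order,
\[
W(A,B)=\pi(W(A,B))=W(\st(A),\pi(\st(B)))\subseteq S_A .\qedhere
\]
\end{proof}

Call $\Sigma_P$ \emph{$W$-closed} if, whenever all extension symbols in $S$
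belong to $\Sigma_P$, so do all those in $W(S,S')$. The set $\Sigma$ is always
$W$-closed. We can now prove our main theorem.

\begin{thm}\label{thm:main}
For a theory $\T_0$ satisfying (Fin), the following are equivalent:
\begin{enumerate}
\item[(a)] $\T_0$ has general ground interpolation, and it has a companion
which allows quantifier elimination and is uniformly finite.
\item[(b)] Every theory $\T_0\cup\UIF_\Sigma$ has uniform interpolation w.r.t.\
every $\Sigma_P\subseteq\Sigma$.
\item[(c)] Every $W$-separable extension of $\T_0$ has uniform interpolation
w.r.t.\ every $W$-closed set $\Sigma_P$.
\end{enumerate}
If the three properties in (a) are effective and $W$ is computable, then the
uniform interpolants in (c) can be computed.
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). The extension with $\K=\emptyset$ is local and satisfies
(H1). General ground interpolation gives an interpolant of $A$ and $B_A$ over
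$\Pi_0\cup\Sigma_P\cup\bar c$. It is uniform by Theorem~\ref{thm:onecall}.

\smallskip
(b)$\Rightarrow$(c). Let $\T=\T_0\cup\K$ be $W$-separable and let
$A(\bar c,\bar e)$ be ground. Put $A'=\K[S_A]\wedge A$, with $S_A$ as in
Lemma~\ref{lem:collapse}. Let $I$ be a uniform interpolant of
$A'(\bar c,\bar e)$ in $\T_0\cup\UIF_\Sigma$ w.r.t.\ $\Sigma_P$. Then
$A\models_\T I$.

Let $B$ be a context with $A\wedge B\models_\T\bot$. We may assume that its
terms are shallow. To achieve this, purify $B$, apply (Fin) to its
$\Pi_0$-part, and name all subterms by new constants. The original context is
equivalent w.r.t.\ $\T_0$ to the existential quantification of the new one over
the added constants.

Put $B'=\K[W(B,A)]\wedge B$. This is a context, by condition (5) and because
$\Sigma_P$ is $W$-closed. By separability and $W(A,B)\subseteq S_A$, the
formula $A'\wedge B'$ is unsatisfiable w.r.t.\ $\T_0\cup\UIF_\Sigma$. Hence so
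is $I\wedge B'$. Since $B\models_\T B'$, we get $I\wedge B\models_\T\bot$.

Under the stated assumptions all constructions in these two implications are
effective.

\smallskip
(c)$\Rightarrow$(b). For $\K=\emptyset$ take $W(S,S')=\st(S)$. The extension is
$W$-separable, and every $\Sigma_P$ is $W$-closed.

\smallskip
(b)$\Rightarrow$(a). Let $A\wedge B$ be unsatisfiable w.r.t.\
$\T_0\cup\UIF_\Sigma$, and let $\Sigma_P$ and $\bar c$ be the shared extension
symbols and free constants. In $B$, replace the terms with root in
$\Sigma\setminus\Sigma_P$ by new constants, and add their congruence
conditions. The result is a context which is inconsistent with $A$, and every
model of $B$ expands to a model of it. So a uniform interpolant of $A$ is an
interpolant of $A$ and $B$. This proves general ground interpolation.

Taking $\Sigma=\emptyset$, we see that $\T_0$ has uniform interpolation. This
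property depends only on the universal consequences of $\T_0$, so
Theorem~\ref{thm:cggmr} gives a companion $\T_0^*$ with quantifier elimination.

For uniform finiteness we generalize the counterexample in \cite{CGGMR22}.
Suppose that a quantifier-free formula $\varphi(x;\bar u)$ defines arbitrarily
large finite sets in models of $\T_0^*$. Let $I$ be a uniform interpolant of
\[
A(\bar c,e)=\varphi(e;\bar c)\wedge f(e)\not\approx e
\]
w.r.t.\ $\{f\}$. Choose $M\models\T_0^*$ with
$\varphi(M;\bar c)=\{a_1,\dots,a_n\}$, where $n\ge2$ exceeds the number of
$f$-terms of $I$. Let $\chi(\bar c)$ be a quantifier-free formula which says in
$\T_0^*$ that $\varphi(x;\bar c)$ has at most $n$ solutions. The context
\[
B=\chi(\bar c)\wedge\bigwedge_{i<j}d_i\not\approx d_j\wedge
\bigwedge_{i=1}^n\bigl(\varphi(d_i;\bar c)\wedge f(d_i)\approx d_i\bigr)
\]
is inconsistent with $A$. Embed $M$ into a model of $\T_0$, interpret $d_i$ by
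$a_i$, and let $f$ be the identity. Then $B$ is true, so $I$ is false. The
evaluation of $I$ does not apply $f$ to all the $a_i$. Change $f$ at an unused
$a_i$, and interpret $e$ by it. Now $A$ is true and $I$ is still false, a
contradiction.
\end{proof}

\subsection{Examples and Limitations}

\begin{exa}[Base theories]
Let $\T_0$ be universal, convex and equality interpolating, with uniform
interpolation, as in \cite{CGGMR22,S25}. Then (a) holds, by \cite{BGR14},
Theorem~\ref{thm:cggmr} and Lemma~\ref{lem:convex}.

Now let $\T_0$ be the theory of real closed fields with a symbol for each
function definable without parameters. It has quantifier elimination, and it is
universal by definable choice. So it has general ground interpolation. It is
uniformly finite by Example~\ref{ex:uf}, and it satisfies (Fin) with the ring
operations. Theorem~\ref{thm:main} therefore applies, although $\T_0$ is not
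convex. For $A=(e\cdot e\approx c\wedge f(e)>0)$ and $\K=\emptyset$, we find
that $\Gamma_1$ is equivalent to $c>0\vee(c\approx0\wedge f(0)>0)$, and
$\Gamma_2$ to the uniform interpolant
$c\ge0\wedge(f(\sqrt c)>0\vee f(-\sqrt c)>0)$.
\end{exa}

\begin{exa}[Separable extensions]
The following extensions of linear or nonlinear real arithmetic are
$W$-separable. In both cases $W(S,S')$ consists of $\st(\K)\cup\st(S)$ and the
additional terms indicated.
\begin{enumerate}
\item An axiom $\forall\bar x\,\kappa(\bar x,f_1(\bar x),\dots,f_m(\bar x))$
with $\T_0\models\forall\bar x\exists\bar y\,\kappa(\bar x,\bar y)$. This
includes bounds and definitions by cases. Add all $f_j(\bar t)$ for which some
$f_i(\bar t)$ lies in $\st(S)$. A model of the instances can be repaired
independently at each remaining argument tuple.
\item The axioms saying that a binary function $d$ is a metric. Add $d(s,t)$
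for all $s,t$ which occur as arguments of $d$ in $S$. A model of the separated
instances contains two finite metric spaces which agree on their intersection.
Glue them by shortest paths through the intersection, and give all remaining
pairs of distinct points one sufficiently large distance.
\end{enumerate}
\end{exa}

\begin{rem}\label{rem:limits}
Lemma~\ref{lem:collapse} uses condition (4) for a map which identifies
constants, as does the proof of \cite[Theorem~6.11]{S18}. An instantiation
scheme whose $A$-part grows without bound with the size of a shallow $B$ is
therefore not an amalgamation closure. Condition (4) must be checked before
Theorem~\ref{thm:main} is applied to a scheme from the literature. We make no
claim about the schemes for arrays and lists in \cite{TW13}.

Monotone functions show that this matters. Consider total orders with monotone
$f,g$ such that $x\le g(y)\to f(x)\le y$, and let $A$ be
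$a\le e\le b\wedge f(e)\le e$. Then $A$ entails $f^n(a)\le b$ for all $n$. Let
$I(a,b)$ be a ground consequence of $A$ with terms of depth at most $m$. On the
order $\mathbb Z+\{e\}+\mathbb Z$, let $f$ and $g$ be successor and
predecessor, fixing $e$. With $a$ in the first copy of $\mathbb Z$ and $b$ in
the second, $A$ holds, and so $I$ holds. The atoms of $I$ have the same truth
values in $\mathbb Z$ with $a=0$ and $b=2m+1$, where $f^{2m+2}(a)>b$. Thus $A$
has no uniform interpolant.

Total orders have strong amalgamation and satisfy (a). By
Theorem~\ref{thm:main}, this extension is not $W$-separable for any
amalgamation closure. This corrects the general separability claim in
\cite[Example~6.4]{S18}.
\end{rem}

\section{Conclusions, Summary of Results}

\subsection{Symbol Elimination and Uniform Interpolation}

The table lists our results for base theories satisfying (QE). In each row the
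condition is necessary and sufficient for the conclusion to hold throughout the
class. The last row assumes (Fin) and refers to all $W$-closed sets of
parameters.

\begin{center}
\small
\begin{tabular}{|l|l|l|}
\hline
Extensions & Condition on the base & Conclusion\\
\hline
local, coupled by equalities & uniformly finite & universal projections\\
local, stably coupled & uniformly finite on quotients & universal projections\\
local & nfcp & universal projections\\
\hline
$W$-separable & uniformly finite, and & uniform interpolants\\
 & general ground interpolation & \\
\hline
\end{tabular}
\end{center}

In the first three rows the extensions have model companions. If such an
extension has ground interpolation, one ordinary interpolation problem yields a
uniform interpolant.

\subsection{Future Work}

The number $k$ in Theorem~\ref{thm:stab} comes from a recursion which we have
not tried to optimize, and good bounds for arithmetic remain to be found. For
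an individual extension with unstable coupling, Theorem~\ref{thm:complete}
reduces the existence of a universal projection to the stabilization of the
sequence $\Gamma_k$. We do not know whether this is decidable for monotone
functions. It would also be useful to extend Section~\ref{sec:elim} to
$\Psi$-local extensions.

\begin{thebibliography}{99}

\bibitem{BGR14} R.~Bruttomesso, S.~Ghilardi, S.~Ranise. Quantifier-free
interpolation in combinations of equality interpolating theories. \emph{ACM
Trans. Comput. Log.} 15(1), 2014.

\bibitem{CGGMR21} D.~Calvanese, S.~Ghilardi, A.~Gianola, M.~Montali, A.~Rivkin.
Model completeness, uniform interpolants and superposition calculus.
\emph{J. Autom. Reason.} 65:941--969, 2021.

\bibitem{CGGMR22} D.~Calvanese, S.~Ghilardi, A.~Gianola, M.~Montali, A.~Rivkin.
Combination of uniform interpolants via Beth definability.
\emph{J. Autom. Reason.} 66:409--435, 2022.

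\bibitem{vdD98} L.~van den Dries. \emph{Tame Topology and O-minimal
Structures}. Cambridge University Press, 1998.

\bibitem{GM08} S.~Gulwani, M.~Musuvathi. Cover algorithms and their
combination. In \emph{ESOP 2008}, LNCS 4960. Springer, 2008.

\bibitem{H93} W.~Hodges. \emph{Model Theory}. Cambridge University Press, 1993.

\bibitem{J20} W.~Johnson. A criterion for uniform finiteness in the imaginary
sorts. arXiv:2001.01528.

\bibitem{M22} S.~Mutchnik. Generic expansions and the group configuration
theorem. arXiv:2210.07524.

\bibitem{PMS21} D.~Peuter, P.~Marohn, V.~Sofronie-Stokkermans. Symbol
elimination for parametric second-order entailment problems (with applications
to problems in wireless network theory). arXiv:2107.02333.

\bibitem{Sh90} S.~Shelah. \emph{Classification Theory}, 2nd edition.
North-Holland, 1990.

\bibitem{S05} V.~Sofronie-Stokkermans. Hierarchic reasoning in local theory
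extensions. In \emph{CADE-20}, LNCS 3632. Springer, 2005.

\bibitem{S18} V.~Sofronie-Stokkermans. On interpolation and symbol elimination
in theory extensions. \emph{Log. Methods Comput. Sci.} 14(3:23), 2018.
arXiv:1702.06620.

\bibitem{S25} V.~Sofronie-Stokkermans. On symbol elimination and uniform
interpolation in theory extensions. In \emph{CADE-30}, 2025. Extended version:
arXiv:2506.01664.

\bibitem{TW13} N.~Totla, T.~Wies. Complete instantiation-based interpolation.
In \emph{POPL 2013}. ACM, 2013.

\bibitem{W75} P.~M. Winkler. Model-completeness and Skolem expansions. In
\emph{Model Theory and Algebra}, Lecture Notes in Math. 498. Springer, 1975.

\end{thebibliography}

\end{document}
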